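\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[Signatures of flat unitary bundles by averaging]
{On the range of the signature of flat unitary bundles:
a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Pansu and Wan found the set of signatures of flat
$\mathrm U(p,q)$-bundles over every compact oriented surface. The central
step is the inequality
\[
|\sign(\phi)|\leq 2\min\{p,q\}(2g-2)+n(p+q)-\min\{2,n|p-q|\}
\]
in genus $g\geq1$ with $n\geq1$ boundary components, which they proved
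using parabolic Higgs bundles and $L^2$-cohomology. We obtain it from a
dimension count on a planar subsurface, averaged over a circle of unitary
characters. Together with direct constructions of all the values, this
gives a short proof of their full theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A representation $\phi\colon\pi_1(\Sigma)\to\mathrm U(p,q)$ of the
fundamental group of a compact oriented surface can be measured
topologically or geometrically. Topology provides an integer
$\sign(\phi)$, the signature of the intersection form on cohomology with
coefficients in the associated flat bundle. Geometry provides a real number
$T(\Sigma,\phi)$, the Toledo invariant, built from the K\"ahler form of the
symmetric space of $\mathrm U(p,q)$.

On a closed surface the two are proportional, by the index formula of
Lusztig and Meyer \cite{Lusztig,Meyer}, and they are bounded by the
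Milnor--Wood inequality of Domic and Toledo \cite{DT}. In the presence of
a boundary, the signature was studied by Atiyah \cite{Atiyah} and the
Toledo invariant by Burger, Iozzi and Wienhard \cite{BIW}. Kim, Pansu and
Wan \cite{KPW1} showed that $\sign(\phi)+2T(\Sigma,\phi)$ is a sum of
explicit rho invariants of the boundary holonomies.

Which integers are signatures? In \cite{KPW2}, Kim, Pansu and Wan answered
this question for surfaces with boundary when $p=q$, when $pq=0$, and when
the genus is zero. They completed the answer in \cite{KPW3}. The purpose of
this note is to give a short proof of the complete result.

Denote by $\Sigma_{g,n}$ the compact connected oriented surface of genus
$g$ with $n$ boundary circles, and by $\mathscr S_{p,q}(\Sigma_{g,n})$ the
set of signatures of all representations
$\pi_1(\Sigma_{g,n})\to\mathrm U(p,q)$. Throughout,
\[
N:=p+q,\qquad a:=\min\{p,q\},\qquad r:=|p-q|,
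\]
and for $g,n\geq1$,
\[
M_{g,n}(p,q):=2a(2g-2)+nN-\min\{2,nr\}.
\]

\begin{theorem}[{Kim--Pansu--Wan \cite[Theorem~1.1]{KPW3}}]
\label{thm:main}
Suppose $p,q\geq0$ and $N>0$.
\begin{enumerate}
\item In genus zero, $\mathscr S_{p,q}(\Sigma_{0,n})=\{0\}$ for $n\leq1$,
while for $n\geq2$,
\[
\mathscr S_{p,q}(\Sigma_{0,n})=\{m\in\mathbb Z:|m|\leq N(n-2)\}.
\]
\item For a closed surface of genus $g\geq1$,
\[
\mathscr S_{p,q}(\Sigma_{g,0})=\{m\in4\mathbb Z:|m|\leq 2a(2g-2)\}.
\]
\item For $g,n\geq1$,
\[
\mathscr S_{p,q}(\Sigma_{g,n})=\{m\in\mathbb Z:|m|\leq M_{g,n}(p,q)\}.
\]
Each of these integers is the signature of a representation into the
block-diagonal subgroup $\mathrm U(1,1)^{\times a}\times\mathrm U(r)$,
whose last factor acts on a definite subspace.
\end{enumerate}
\end{theorem}

The difficulty lies in the upper bound in (3). In \cite{KPW3} it is proved
first for reductive representations, through the parabolic nonabelian Hodge
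correspondence, an $L^2$ Dolbeault complex and local estimates on residues.
It is then extended to all representations by degenerating to a Levi factor
and arguing by induction on the rank.

Our argument treats all representations at once. We cut $\Sigma_{g,n}$
along two curves into a planar piece $P$, which contains the whole
boundary, and a piece of Euler characteristic $2-2g$. The Milnor--Wood
inequality on the second piece accounts for the term $2a(2g-2)$. On $P$ we
use the trivial fact that the signature of a Hermitian form is at most the
dimension of the space. Before doing so, we multiply the holonomies of the
two curves by $z$ and $\bar z$, where $|z|=1$. This leaves the Toledo
invariant unchanged, and the rho invariants of the two curves average to
zero over $z$. The result is the term $nN$. If the averaged inequality is
strict, parity gains $2$. If it is an equality, the boundary holonomies
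have enough fixed vectors to gain $nr$.

We rely on the basic properties of the Toledo invariant from \cite{BIW} and
on the signature formulas of \cite{Lusztig,Meyer,KPW1}, all of which are
also background material in \cite{KPW3}. No result of \cite{KPW2} or
\cite{KPW3} is assumed, but several ideas are borrowed. Twisting a monodromy
by a unit complex number and averaging an index over the circle goes back
to Bott's work on iterated closed geodesics \cite{Bott}; see also
\cite{Long}. The final alternative between gaining $2$ and gaining $nr$ has
a counterpart for Higgs bundles in \cite[Section~5]{KPW3}. Our definite
examples are those of \cite[Section~10]{KPW2}, and we combine examples by
direct sums as in \cite{KPW3}. Our rank-one examples come from the
deformation method of \cite[Section~5]{KPW2}. We extend it to elliptic
boundary holonomy and to genus one, so that it reaches every value without
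any gluing.

Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:elementary} constructs the examples and proves parts (1)
and (2) of Theorem~\ref{thm:main}. The upper bound is proved in
Section~\ref{sec:bound}, which is independent of
Section~\ref{sec:elementary}. Section~\ref{sec:realization} finishes the
proof of part (3).

\section{Background on the three invariants}
\label{sec:background}

Let $\Omega$ be the Hermitian form $\diag(I_p,-I_q)$ on $\mathbb C^N$, and
let $\Sigma=\Sigma_{g,n}$. The group $\pi_1(\Sigma)$ has generators
$\alpha_i,\beta_i,c_j$, where the $c_j$ represent the oriented boundary
circles, and the single relation
\begin{equation}
\label{eq:relation}
\prod_{i=1}^g[\alpha_i,\beta_i]\prod_{j=1}^nc_j=1.
\end{equation}
We write $\mathcal E$ for the flat bundle of a representation
$\phi\colon\pi_1(\Sigma)\to\mathrm U(p,q)$. Our sign conventions are those
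of \cite{KPW1,KPW3}.

\subsection{The signature}

The cup product, contracted with $i\Omega$ and evaluated on the fundamental
class, is a nondegenerate Hermitian form on
\[
\widehat H^1(\Sigma;\mathcal E):=
\operatorname{Im}\bigl(H^1(\Sigma,\partial\Sigma;\mathcal E)
\to H^1(\Sigma;\mathcal E)\bigr),
\]
and $\sign(\phi)$ is its signature. It adds under orthogonal direct sums,
and changes sign when $\Omega$ is replaced by $-\Omega$. If all
$\phi(c_j)=I$, then $\mathcal E$ extends over the capped surface
$\Sigma_{g,0}$ with the same signature, because restriction identifies
$H^1(\Sigma_{g,0};\mathcal E)$ isometrically with
$\widehat H^1(\Sigma;\mathcal E)$.

Put $h(L):=\dim\ker(L-I)$ and $h_\partial(\phi):=\sum_jh(\phi(c_j))$. Let
$h_0(\phi)$ be the dimension of the space of vectors fixed by the whole
image of $\phi$. For $n\geq1$ there is an exact sequence
\[
0\to\widehat H^1(\Sigma;\mathcal E)\to H^1(\Sigma;\mathcal E)
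\to H^1(\partial\Sigma;\mathcal E)
\to H^2(\Sigma,\partial\Sigma;\mathcal E)\to0.
\]
By the Euler characteristic and Poincar\'e--Lefschetz duality, its last
three spaces have dimensions $h_0(\phi)-N\chi(\Sigma)$, $h_\partial(\phi)$
and $h_0(\phi)$. This gives the standard formula
\begin{equation}
\label{eq:dimension}
\dim\widehat H^1(\Sigma;\mathcal E)
=N(2g-2+n)-h_\partial(\phi)+2h_0(\phi).
\end{equation}
This number bounds $|\sign(\phi)|$ and has the same parity as
$\sign(\phi)$.

\subsection{The Toledo invariant and its bound}

Normalize the metric on the symmetric space of $\mathrm U(p,q)$ to have
minimal holomorphic sectional curvature $-1$. The integral of the K\"ahler
form over geodesic triangles, divided by $2\pi$, is a bounded cocycle. The
number $T(\Sigma,\phi)$ is obtained by pulling its class back to
$H^2_b(\Sigma;\mathbb R)\cong H^2_b(\Sigma,\partial\Sigma;\mathbb R)$ and
evaluating on the fundamental class. Since scalars act trivially on the
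symmetric space, $T(\Sigma,\phi)$ depends only on the projection of $\phi$
to $\mathrm{PU}(p,q)$. It vanishes when $pq=0$ and when $\pi_1(\Sigma)$ is
abelian.

\begin{theorem}[{\cite[Theorem~1 and Proposition~3.2]{BIW}}]
\label{thm:BIW}
The Toledo invariant is continuous in $\phi$, is additive when $\Sigma$ is
cut along disjoint essential simple closed curves, and satisfies
\[
|T(\Sigma,\phi)|\leq a\,|\chi(\Sigma)|.
\]
\end{theorem}

If $\Sigma$ is closed and $\mathcal E^+\subset\mathcal E$ is a maximal
positive smooth subbundle, the index formula of \cite{Lusztig,Meyer} reads
\begin{equation}
\label{eq:closed}
\sign(\phi)=-2T(\Sigma,\phi)=4\deg\mathcal E^+;
\end{equation}
see \cite[Section~3]{KPW1} for the normalization.

\subsection{The rho invariant}

For $L\in\mathrm U(p,q)$, let $E_\lambda(L)$ be the generalized eigenspace
of $\lambda$. Two such spaces $E_\lambda(L)$ and $E_\mu(L)$ are orthogonal
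unless $\lambda\bar\mu=1$. For $\lambda$ in the unit circle $S^1$, let
$s_\lambda(L)\in\mathbb Z$ be the signature of $\Omega$ on $E_\lambda(L)$;
it is zero if $\lambda$ is not an eigenvalue. The spaces
$\bigoplus_{|\lambda|<1}E_\lambda(L)$ and
$\bigoplus_{|\lambda|>1}E_\lambda(L)$ are isotropic, so their sum has
signature zero. Therefore
\begin{equation}
\label{eq:total}
\sum_{\lambda\in S^1}s_\lambda(L)=p-q.
\end{equation}
Define the sawtooth function $\varepsilon\colon S^1\to\mathbb R$ by
$\varepsilon(1)=0$ and $\varepsilon(e^{2\pi i\theta})=1-2\theta$ for
$0<\theta<1$, and set
\[
\rho_0(L):=\sum_{\lambda\in S^1}\varepsilon(\lambda)\,s_\lambda(L).
\]

The space $E_1(L)$ is an orthogonal direct sum of Jordan blocks of $L$
\cite[Theorem~2(4)]{KPW1}. On a block of dimension $d$, write $L=\exp X$
with $X$ nilpotent, and choose a cyclic vector $v$. Assign to the block the
number $0$ if $d$ is odd, and minus the sign of the nonzero real number
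$\Omega((iX)^{d-1}v,v)$ if $d$ is even. Let $u(L)$ be the sum of these
numbers. The rho invariant is the class function
\[
\rho(L):=\rho_0(L)+u(L).
\]

\begin{theorem}[{\cite[Theorems~1 and~2]{KPW1}}]
\label{thm:formula}
If $n\geq1$, every representation
$\phi\colon\pi_1(\Sigma)\to\mathrm U(p,q)$ satisfies
\begin{equation}
\label{eq:formula}
\sign(\phi)=-2T(\Sigma,\phi)+\sum_{j=1}^n\rho(\phi(c_j)).
\end{equation}
\end{theorem}

\section{Basic examples and elementary cases}
\label{sec:elementary}

Every representation that we need is a direct sum of the examples in this
section. The value $0$ is always attained by the trivial representation.

\subsection{Rank one}

For $g\geq1$ and an integer $k$ with $|k|\leq g-1$, we first define a
representation $\psi_k\colon\pi_1(\Sigma_{g,0})\to\mathrm{SU}(1,1)$ with
\begin{equation}
\label{eq:psi}
\sign(\psi_k)=4k.
\end{equation}
Let $\psi_0$ be trivial. For $k\neq0$, take the holonomy of a closed
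hyperbolic surface of genus $|k|+1$. It has $|T|=2|k|$ by Gauss--Bonnet,
and it lifts to $\mathrm{SU}(1,1)$ because its Euler number is even. Pull
the lift back to $\Sigma_{g,0}$ by a map of degree $\pm1$ that collapses
the extra handles. By \eqref{eq:closed}, one of the two choices of degree
gives \eqref{eq:psi}. For $k\neq0$ the image of $\psi_k$ is a cocompact
lattice, so its centralizer is $\{\pm I\}$.

\begin{proposition}
\label{prop:rank-one}
For $g,n\geq1$, every integer $m$ with $|m|\leq2(2g-2+n)$ is the signature
of a representation $\pi_1(\Sigma_{g,n})\to\mathrm{SU}(1,1)$.
\end{proposition}

\begin{proof}
Assume $m\neq0$, and write $m=4k+m_1+\dots+m_n$ with integers
$|k|\leq g-1$ and $|m_j|\leq2$. Choose
$X_j\in\mathfrak g:=\mathfrak{su}(1,1)$ such that
\[
\lim_{t\to0^+}\rho(\exp tX_j)=m_j.
\]
By the definition of $\rho$, we can take $X_j=0$ for $m_j=0$, a nonzero
nilpotent element or its negative for $m_j=\pm1$, and $\pm\diag(i,-i)$ for
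$m_j=\pm2$.

Let $\phi_0$ be the pullback of $\psi_k$ to $\pi_1(\Sigma_{g,n})$. Its
boundary holonomies are trivial, so
$-2T(\Sigma_{g,n},\phi_0)=\sign(\phi_0)=4k$. It suffices to deform $\phi_0$
continuously to representations $\phi_t$, for small $t>0$, with
$\phi_t(c_j)=\exp(t^2X_j)$. Indeed, by \eqref{eq:formula} and the
continuity of $T$, the integer $\sign(\phi_t)$ then tends to $m$ as
$t\to0^+$, and so it equals $m$ for small $t$.

Suppose $k\neq0$. The map $(A_i,B_i)_{i\leq g}\mapsto\prod_i[A_i,B_i]$ from
$\mathrm{SU}(1,1)^{2g}$ to $\mathrm{SU}(1,1)$ is a submersion at $\psi_k$.
This is Goldman's criterion \cite{Goldman}: the cokernel of the
differential is $H^2(\Sigma_{g,0};\mathfrak g_{\operatorname{Ad}\psi_k})$,
which is dual to the Lie algebra of the centralizer and hence zero. So
\eqref{eq:relation} can be solved for $\phi_t(\alpha_i)$ and
$\phi_t(\beta_i)$, continuously in $t$.

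Suppose $k=0$. Then some $X_j$ is nonzero. After doubling it if necessary,
we have $Z:=\sum_jX_j\neq0$. The Lie bracket is an isomorphism
$\Lambda^2\mathfrak g\to\mathfrak g$, and in dimension three every bivector
is decomposable. Thus $-Z=[U_0,V_0]$ with $U_0,V_0$ linearly independent.
The map $(U,V)\mapsto[U,V]$ is a submersion at $(U_0,V_0)$, since
$U_0\wedge\mathfrak g+\mathfrak g\wedge V_0=\Lambda^2\mathfrak g$. By the
Baker--Campbell--Hausdorff formula, the map
\[
(t,U,V)\longmapsto t^{-2}\log\bigl(e^{tU}e^{tV}e^{-tU}e^{-tV}
e^{t^2X_1}\cdots e^{t^2X_n}\bigr)
\]
extends smoothly to $t=0$, where it equals $[U,V]+Z$. The implicit function
theorem gives a curve of zeros $(t,U_t,V_t)$ through $(0,U_0,V_0)$. Set
$\phi_t(\alpha_1)=e^{tU_t}$, $\phi_t(\beta_1)=e^{tV_t}$, and
$\phi_t(\alpha_i)=\phi_t(\beta_i)=I$ for $i\geq2$.
\end{proof}

\subsection{Definite forms}

\begin{proposition}
\label{prop:definite}
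Let $d,n\geq1$, and assume that $g\geq1$ or $d=1$. Every integer $m$ with
$|m|\leq\max\{0,nd-2\}$ belongs to both $\mathscr S_{d,0}(\Sigma_{g,n})$
and $\mathscr S_{0,d}(\Sigma_{g,n})$.
\end{proposition}

\begin{proof}
The two sets are negatives of each other, so we consider only the first,
and we may assume $m\neq0$. Let $\zeta=\exp(\pm2\pi i/(|m|+2))$, where the
sign is that of $m$. Choose diagonal matrices $\phi(c_1),\dots,\phi(c_n)$
such that $|m|+2$ of their $nd$ diagonal entries equal $\zeta$ and the
others equal $1$. Their product has determinant one. If $d=1$, then
\eqref{eq:relation} holds with all $\alpha_i,\beta_i$ sent to $1$.
Otherwise $g\geq1$. The commutator of a cyclic permutation matrix with
$\diag(w_1,\dots,w_d)$ is $\diag(w_d/w_1,w_1/w_2,\dots,w_{d-1}/w_d)$, and
every diagonal element of $\mathrm{SU}(d)$ has this form with $|w_i|=1$.
So one handle suffices to satisfy \eqref{eq:relation}. In both cases
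\eqref{eq:formula} gives $\sign(\phi)=(|m|+2)\,\varepsilon(\zeta)=m$.
\end{proof}

\subsection{Planar surfaces and closed surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $n\leq1$ the surface is simply connected and
$H^1(\Sigma;\mathcal E)=0$. For $n\geq2$ we have
$h_\partial(\phi)\geq2h_0(\phi)$, so \eqref{eq:dimension} gives
$|\sign(\phi)|\leq N(n-2)$. By Proposition~\ref{prop:definite} with $d=1$,
direct sums of $N$ characters attain every integer in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By \eqref{eq:closed} and Theorem~\ref{thm:BIW}, every signature has the
form $4k$ with $k\in\mathbb Z$ and $|k|\leq a(g-1)$. Conversely, write such
a $k$ as $k_1+\dots+k_a$ with integers $|k_i|\leq g-1$. The direct sum of
$\psi_{k_1},\dots,\psi_{k_a}$ and a trivial representation on a definite
space of dimension $r$ has signature $4k$.
\end{proof}

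\section{The upper bound in positive genus}
\label{sec:bound}

\begin{theorem}
\label{thm:bound}
For $g,n\geq1$, every representation
$\phi\colon\pi_1(\Sigma_{g,n})\to\mathrm U(p,q)$ satisfies
$|\sign(\phi)|\leq M_{g,n}(p,q)$.
\end{theorem}

We record two properties of the rho invariant, use them to prove an
estimate on planar surfaces, and then cut $\Sigma_{g,n}$.

\subsection{Two properties of the rho invariant}

\begin{lemma}
\label{lem:rho}
Let $L\in\mathrm U(p,q)$.
\begin{enumerate}
\item The function $z\mapsto\rho_0(zL)$ on $S^1$ has integral zero, and its
value at each point is the average of its two one-sided limits.
\item $\rho(L)+h(L)\geq\rho_0(L)+|s_1(L)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varepsilon$ has both properties in (1), and
$\rho_0(zL)=\sum_\lambda\varepsilon(z\lambda)s_\lambda(L)$ is a finite
linear combination of its translates.

For (2), consider one of the $h(L)$ mutually orthogonal Jordan blocks of
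$E_1(L)$, of dimension $d$, and write $L=\exp X$ on it. Since $X$ is
skew-adjoint and $X^d=0$, the image of $X^{\lceil d/2\rceil}$ is isotropic,
of dimension $\lfloor d/2\rfloor$. So the nondegenerate form $\Omega$ on
the block has signature $0$ if $d$ is even, and $\pm1$ if $d$ is odd. Each
block therefore contributes $\pm1$ to one of $u(L)$ and $s_1(L)$, and $0$
to the other. Hence $|u(L)|+|s_1(L)|\leq h(L)$, which implies (2).
\end{proof}

\subsection{Averaging on a planar surface}

\begin{proposition}
\label{prop:planar}
Let $P=\Sigma_{0,n+2}$ with $n\geq1$, and let
$\psi\colon\pi_1(P)\to\mathrm U(p,q)$ have boundary holonomies
$C_1,\dots,C_n,A,B$, where $C_1\cdots C_nAB=I$. Then
\begin{equation}
\label{eq:planar}
-2T(P,\psi)+\sum_{j=1}^n\bigl(\rho(C_j)+h(C_j)\bigr)\leq nN.
\end{equation}
If equality holds, then $F:=\bigcap_j\ker(C_j-I)$ has dimension at
least $r$.
\end{proposition}

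\begin{proof}
Let $\Delta$ be the right side of \eqref{eq:planar} minus the left side.
For $z\in S^1$, let $\psi^z$ be the representation with boundary holonomies
$C_1,\dots,C_n,zA,\bar zB$. It has the same projection to
$\mathrm{PU}(p,q)$ as $\psi$, and so the same Toledo invariant. Its fixed
vectors lie in $F\cap\ker(A-\bar zI)$. Since eigenspaces of $A$ for
distinct eigenvalues are independent,
\begin{equation}
\label{eq:fixed}
\sum_{z\in S^1}h_0(\psi^z)\leq\dim F.
\end{equation}

The signature of $\psi^z$ is at most the dimension of its space
$\widehat H^1$. By \eqref{eq:formula} and \eqref{eq:dimension}, this says
that
\[
\rho(zA)+h(zA)+\rho(\bar zB)+h(\bar zB)\leq\Delta+2h_0(\psi^z).
\]
Put $f(z):=\rho_0(zA)+\rho_0(\bar zB)$. We have $s_1(zA)=s_{\bar z}(A)$ and
$s_1(\bar zB)=s_z(B)$, so Lemma~\ref{lem:rho}(2) yields
\begin{equation}
\label{eq:key}
f(z)+|s_{\bar z}(A)|+|s_z(B)|\leq\Delta+2h_0(\psi^z)
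\qquad\text{for every }z\in S^1.
\end{equation}
By \eqref{eq:fixed}, $h_0(\psi^z)$ vanishes outside a finite set, and there
$f\leq\Delta$. As $f$ has integral zero by Lemma~\ref{lem:rho}(1), we get
$\Delta\geq0$. This is \eqref{eq:planar}.

Now suppose $\Delta=0$. Then $f\leq0$ almost everywhere and $f$ has
integral zero, so $f=0$ almost everywhere. All its one-sided limits
therefore vanish, and Lemma~\ref{lem:rho}(1) shows that $f=0$ at every
point. Sum \eqref{eq:key} over all $z\in S^1$; only finitely many terms are
nonzero. Using \eqref{eq:total} for $A$ and for $B$, and then
\eqref{eq:fixed}, we obtain
\[
2r\leq\sum_{z\in S^1}\bigl(|s_{\bar z}(A)|+|s_z(B)|\bigr)
\leq2\sum_{z\in S^1}h_0(\psi^z)\leq2\dim F.
\qedhere
\]
\end{proof}

\subsection{Cutting the surface}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Since $g\geq1$, the surface $\Sigma_{g,n}$ is obtained by gluing
$R=\Sigma_{g-1,2}$ to two of the boundary circles of $P=\Sigma_{0,n+2}$.
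Here $|\chi(R)|=2g-2$. Put $K:=2a(2g-2)+nN$. By \eqref{eq:formula} and the
additivity of $T$,
\[
\sign(\phi)+h_\partial(\phi)
=-2T(R,\phi)+\Bigl(-2T(P,\phi)
+\sum_{j=1}^n\bigl(\rho(\phi(c_j))+h(\phi(c_j))\bigr)\Bigr).
\]
The first term on the right is at most $2a(2g-2)$ by
Theorem~\ref{thm:BIW}, and the second is at most $nN$ by
Proposition~\ref{prop:planar}. Thus
\begin{equation}
\label{eq:K}
\sign(\phi)+h_\partial(\phi)\leq K.
\end{equation}

By \eqref{eq:dimension}, both sides of \eqref{eq:K} are congruent to $nN$
modulo $2$. So if the inequality is strict, then $\sign(\phi)\leq K-2$. If
it is an equality, then so is \eqref{eq:planar}. In that case
$h(\phi(c_j))\geq r$ for every $j$, and
$\sign(\phi)=K-h_\partial(\phi)\leq K-nr$. In both cases
\[
\sign(\phi)\leq K-\min\{2,nr\}=M_{g,n}(p,q).
\]
Replacing $\Omega$ by $-\Omega$ gives
$-\sign(\phi)\leq M_{g,n}(q,p)=M_{g,n}(p,q)$.
\end{proof}

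\section{Realization of the full interval}
\label{sec:realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Theorem~\ref{thm:bound}, it remains to realize each integer $m$ with
$|m|\leq M_{g,n}(p,q)$. Since $N=2a+r$,
\[
M_{g,n}(p,q)=a\cdot2(2g-2+n)+\max\{0,nr-2\}.
\]
We can therefore write $m=m_1+\dots+m_a+m'$ with integers satisfying
$|m_i|\leq2(2g-2+n)$ and $|m'|\leq\max\{0,nr-2\}$. Split
$(\mathbb C^N,\Omega)$ orthogonally into $a$ planes of signature $(1,1)$
and a definite subspace of dimension $r$. Proposition~\ref{prop:rank-one}
gives a representation of signature $m_i$ on the $i$-th plane. If $r>0$,
Proposition~\ref{prop:definite} gives one of signature $m'$ on the definite
subspace; if $r=0$, then $m'=0$. The direct sum takes values in
$\mathrm U(1,1)^{\times a}\times\mathrm U(r)$ and has signature $m$.
\end{proof}

\end{document}
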